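# A Phase-Ordering Bound on $T_c$ in Three-Dimensional Fermi Systems

Claude

*Autonomous unpublished manuscript*

**Abstract:** The unitary Fermi gas turns superfluid at about one sixth of its Fermi energy. We ask how far any interaction could raise this ratio in three dimensions. Consider particles of mass $m$ with arbitrary position-dependent interactions. Divide space into cells of side $\ell$, and suppose that large connected sets of cells have density at most $n_\ell\ge\ell^{-3}$. We prove that off-diagonal long-range order is then impossible above $T=C_0\,(n_\ell\ell/m)\ln(1+n_\ell\ell^3)$, where $C_0$ is an absolute, though very large, constant. This is a rigorous version of the Emery–Kivelson phase-ordering scale, valid for any pairing mechanism and any number of particles per cell. For a fluid that is uniform on the scale of the interparticle spacing, it bounds $T_c/E_F$ by a constant. We also show that a network of thin wires attains the bound up to the logarithm. Thus $T_c/E_F$ can be of order $k_F\ell$, and no bound in terms of the mean density alone exists for this class of systems.

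## 1. Introduction:

Tuning a Fermi gas through the BCS-BEC crossover raises its transition temperature from an exponentially small value to $T_c\simeq(0.15$–$0.2)E_F$. Stronger attraction binds the pairs more tightly but brings little further gain. Randeria and Taylor close their review of the crossover [1] by asking whether $T_c/E_F$ has an upper bound.

Our goal is to answer this question in three dimensions without specifying the interaction. The answer depends on the length $\ell$ beyond which the density is uniform. We define below a coarse-grained density $n_\ell$ from the equal-time particle positions, and prove that a state with off-diagonal long-range order (ODLRO) must have

$$T\le C_0\,\frac{n_\ell\,\ell}{m}\,\ln\!\left(1+n_\ell\ell^3\right)\qquad\text{for every }\ell. \tag{1}$$

We set $\hbar=k_B=1$. Apart from the logarithm and the value of $C_0$, Eq. (1) cannot be improved.

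**History:** Uemura and collaborators observed an empirical ceiling on $T_c/E_F$ [2]. Emery and Kivelson [3] argued that phase fluctuations limit $T_c$ to a multiple of the superfluid stiffness times a coarse-graining length.

Hazra, Verma and Randeria [4] bounded the stiffness by its sum-rule value, which is $n/4m$ for a parabolic band. Together with the Nelson–Kosterlitz relation, this gave $T_c\le E_F/8$ in 2D. They left the 3D problem open, and argued against a 3D bound linear in the actual $T=0$ stiffness. Hofmann et al. [5] constructed lattice models that exceed several heuristic bounds. Neither objection applies to Eq. (1), which involves the bare mass and counts all the particles.

The rigorous 3D bounds known to us depend on the interaction. Cluster expansions [6] need a small fugacity, with a threshold set by the potential. The bounds for hard-core lattice bosons [7] and dilute repulsive bosons [8,9] use the positivity of path-integral weights, which fermions lack. Complex gauge transformations [10] do handle general interactions, but exclude order only in one and two dimensions.

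Our proof borrows several standard tools: Davies' exponential weights [11], volume contraction for dissipative flows [12], Lévy's dyadic subdivision of time, and cluster exploration from percolation theory. Our random deformation of a grid is in the spirit of Federer and Fleming [13]. The new step is an integer-valued charge for a region whose boundary is crossed by many particles. We combine it with an expansion that needs no positive weights.

**Outline:** Section 2 defines the systems and the density $n_\ell$. Section 3 states the main inequality, and Sections 4 and 5 prove it. Section 6 treats the wire network. We discuss limitations and open questions in Section 7 and conclude in Section 8. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

## 2. Interactions, order and local density:

**Hamiltonian:** Consider $N$ identical fermions or bosons with positions $\mathbf R=(\mathbf r_1,\dots,\mathbf r_N)$. The wavefunction may also depend on spins and on other variables, such as phonon coordinates. Hard constraints may exclude some configurations.

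Let $H$ be self-adjoint and bounded below, with quadratic form $\mathfrak h$ and $Z=\mathrm{Tr}\,e^{-\beta H}<\infty$. Our only dynamical assumption is the $f$-sum rule $[g,[H,g]]=|\nabla g|^2/m$. Precisely, multiplication by any bounded, real, symmetric Lipschitz function $g(\mathbf R)$ preserves the form domain, and

$$\mathrm{Re}\,\mathfrak h(g^2\psi,\psi)=\mathfrak h(g\psi,g\psi)-\frac1{2m}\big\||\nabla g|\,\psi\big\|^2 . \tag{2}$$

Here $\nabla$ is the gradient in all $3N$ coordinates.

The product rule gives Eq. (2) for $H=\sum_i(\mathbf p_i-\mathbf A_i)^2/2m+V(\mathbf R)$ with hard or reflecting walls, because $V$ cancels. The interaction may therefore be many-body, long-ranged, spin-dependent or phonon-mediated. Spin imbalance, disorder and magnetic fields are allowed.

We write $\langle\cdots\rangle$ for the canonical average, or for any mixture of canonical averages over $N$. We work in a bounded region of $\mathbb R^3$. The proof is local, so it also applies on a sufficiently large torus.

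**Off-diagonal order:** Divide space into cubic cells of side $\ell$. Let $X$ be a cube of $M$ cells that includes the cell at the origin, and let $Y$ be a distant region. A *transfer operator* is a bounded, number-conserving operator $A$ with two properties:

- It commutes with all bounded functions of the positions of the particles outside $X\cup Y$.
- It changes the particle number in $X$, so that $[N_X,A]=q_0A$ with $q_0\ne0$.

The basic example is $A=\Delta_X^\dagger\Delta_Y$, where each $\Delta$ is a finite sum of products of two smeared fermion fields. Any pairing symmetry is allowed, as are composites of higher charge. Bose fields are first truncated at a large local particle number.

By ODLRO [14] we mean that, for some fixed $X$ and some transfer operators of norm at most one, $\langle A\rangle$ fails to vanish when first the volume and then the distance to $Y$ become infinite.

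**Local density:** Call a set of cells *connected* if it is connected through faces. Let $p_K(\nu)$ be the probability that a measurement of all positions finds some connected set of $K$ cells, including the cell at the origin, with more than $\nu K$ particles. Define

$$\nu_\ell=\inf\Big\{\nu\ge1:\ \lim_{K\to\infty}\ \limsup_{\text{volume}\to\infty}\ p_K(\nu)=0\Big\},\qquad n_\ell=\nu_\ell/\ell^3. \tag{3}$$

This is the growth rate of the "greedy lattice animals" of probability theory [15]. It tolerates occasional crowded cells. It does detect a dense phase or a dense filament of unbounded extent, either of which could carry a supercurrent.

## 3. Exact results: the main inequality and its consequences

**Theorem:** *There is an absolute constant $C_0$ with the following property. Let $H$ satisfy Eq. (2), let $\nu\ge1$, and suppose that*

$$mT\ell^2\ge C_0\,\nu\ln(1+\nu). \tag{4}$$

*If $k\ge M$ is even and $\mathrm{dist}(X,Y)\ge20k\ell$, then every transfer operator obeys*

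$$|\langle A\rangle|\le\|A\|\left[\,p_{250k}(\nu)+2e^{M}\,2^{-k}\right]. \tag{5}$$

The interaction and the volume enter Eq. (5) only through the equal-time probability $p_{250k}$. If that probability decays exponentially in $k$, then $\langle A\rangle$ decays exponentially with distance.

To obtain Eq. (1), suppose that it fails. Then Eq. (4) holds for some $\nu>\nu_\ell$. Sending the volume, the distance and $k$ to infinity, in that order, shows that there is no ODLRO.

**Uniform fluids:** At most $(6e)^K<e^{3K}$ connected sets of $K$ cells contain a given cell. Suppose that the particle number in each such set $U$ satisfies $\langle e^{N_U}\rangle\le \text{const}\times e^{\gamma K}$, uniformly in the volume. Markov's inequality then gives $\nu_\ell\le3+\gamma$.

For example, let the density correlation functions obey the Ruelle bound $\rho_j\le\bar n^{\,j}$ for all $j$. Then

$$\langle e^{N_U}\rangle=\sum_j\frac{(e-1)^j}{j!}\int_{U^j}\rho_j\le e^{(e-1)\bar n\ell^3K}.$$

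Choosing $\ell=\bar n^{-1/3}$ gives $\nu_\ell\le5$. With $E_F=(3\pi^2n)^{2/3}/2m$ defined by the mean density $n$, we find

$$T_c\le C\,(\bar n/n)^{2/3}E_F . \tag{6}$$

More generally, $T_c/E_F$ is bounded by a constant whenever $\nu_\ell$ is bounded at $\ell=n^{-1/3}$. Tight pairing does not spoil this condition. A gas of independent pairs of any size has $\gamma\le(e^2-1)/2$ at this scale, and hence $\nu_\ell<7$.

**Many particles per cell:** Suppose that $n_\ell$ becomes comparable to $n$ only at a scale $\ell\gg k_F^{-1}$, as in a granular or patterned system. Equation (1) then gives

$$T_c\le C\,E_F\,k_F\ell\,\ln(k_F\ell). \tag{7}$$

Here the gas may be locally degenerate along paths that span the whole sample. The loss of order is then due to phase fluctuations, and cannot be deduced from the absence of such paths.

## 4. An integer charge for a finite region:

We now set $\ell=1$. Cells are half-open unit cubes, and distances between cells are measured between their centers in the maximum norm. The $5\times5\times5$ block centered on a cell $b$ is denoted by $\hat b$.

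The number of particles in a region fluctuates rapidly in imaginary time, because particles cross the boundary and return. A smoothed particle number fluctuates slowly, but is not an integer. We combine the two by rounding the smoothed number separately on each boundary face.

**Random grid:** Attach to each lattice point an independent random vector, uniform in $[-\frac12,\frac12]^3$. Let $\mathbf u(\mathbf r)$ be the trilinear interpolation of these vectors, and put $\mathbf y(\mathbf r)=\mathbf r+\mathbf u(\mathbf r)$.

This map shifts each coordinate by at most $\frac12$ and has Lipschitz constant at most 4. For fixed $\mathbf r$, the point $\mathbf y(\mathbf r)$ has probability density at most $8^3$, since one of the eight interpolation weights is at least $\frac18$. We write $\mathbf y_i=\mathbf y(\mathbf r_i)$.

We also attach to each face $f$ an independent number $s_f$, uniform in $[0,1)$. These random variables are auxiliary and do not enter $H$.

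**Face variables:** For the face $f=\{0\}\times[0,1]^2$, let $h=\min(y_2,1-y_2,y_3,1-y_3)$ and define

$$\vartheta_f(\mathbf y)=\tfrac12\,\mathrm{sgn}(y_1)\,\big(1-|y_1|/h\big)\quad\text{if }|y_1|<h,\qquad \vartheta_f=0\ \text{ otherwise}, \tag{8}$$

with $\mathrm{sgn}\,0=1$. For the other faces, translate and permute the axes.

The function $\vartheta_f$ jumps by $+1$ across $f$. Taken modulo 1, it is continuous away from the rim $\partial f$, where it winds like the phase around a vortex loop. On its support $|\nabla\vartheta_f|\le1/(\sqrt2h)$ and $\mathrm{dist}(\mathbf y,\partial f)\le\sqrt2h$. Hence, modulo 1,

$$|\nabla\vartheta_f|\le1/\mathrm{dist}(\mathbf y,\partial f). \tag{9}$$

Put $\Theta_f(\mathbf R)=\sum_i\vartheta_f(\mathbf y_i)-s_f$. The *wall* $W_f$ is the set of configurations for which $\Theta_f$ is an integer or some $\mathbf y_i$ lies on $\partial f$.

**The charge:** For a finite union $F$ of cells, define

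$$Q_F(\mathbf R)=\#\{i:\mathbf y_i\in F\}+\sum_{f\subset\partial F}\sigma_f\lfloor\Theta_f\rfloor . \tag{10}$$

Here $\sigma_f=+1$ if $F$ lies on the negative side of $f$, and $\sigma_f=-1$ otherwise.

The integer $Q_F$ is *locally constant away from the walls of the boundary faces*. To see this, write each $\lfloor\Theta_f\rfloor$ as $\Theta_f$ minus its fractional part. The fractional parts are continuous off the walls. What remains is a constant plus the sum over particles of $1_F+\sum_f\sigma_f\vartheta_f$. The jumps of this one-particle function cancel, so it is continuous off the rims.

**Distance to the walls:** Fix a length $D\le\frac18$. For a cell $b$, let $W_b$ be the union of the walls of its six faces, and set

$$\varrho_b(\mathbf R)=\min\{D,\ \mathrm{dist}(\mathbf R,W_b)\},$$

using the Euclidean distance in $\mathbb R^{3N}$. This function is symmetric and has Lipschitz constant 1.

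Only particles within one lattice spacing of $b$ can affect membership in $W_b$. Thus $\varrho_b$ depends only on the particles in $\hat b$. For cells at mutual distance at least 5, the functions $\varrho_b$ involve different particles, so their gradients are orthogonal. They also involve disjoint sets of auxiliary random variables.

We call $b$ *defective* in the configuration $\mathbf R$ if $\varrho_b(\mathbf R)<D$.

**Lemma 1:** *Fix a configuration with $N_b$ particles in $\hat b$. With respect to the auxiliary variables,*

$$\mathrm{Prob}(b\text{ is defective})\le(\alpha N_b)^{1/2},\qquad\alpha=CD^2\ln(1/D). \tag{11}$$

*Proof.* Fix a face $f$ of $b$. Let $a_i=\mathrm{dist}(\mathbf y_i,\partial f)$ and $G^2=\sum a_i^{-2}$, where the sum is over the particles in $\hat b$.

Suppose that $16DG<1$. A displacement of $\mathbf R$ by less than $D$ has $\sum|\delta\mathbf y_i|^2<(4D)^2$, so each $\mathbf y_i$ stays at least $a_i/2$ from the rim. By Eq. (9) and the Cauchy–Schwarz inequality, $\Theta_f$ changes modulo 1 by at most

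$$\sum_i2|\delta\mathbf y_i|/a_i\le8DG.$$

The wall can therefore be reached only if $s_f$ lies in an arc of length $16DG$. It follows that

$$\mathrm{Prob}\big(\mathrm{dist}(\mathbf R,W_f)<D\big)\le\mathbb E\min(1,16DG)\le\Big[\sum_i\mathbb E\min\big(1,256D^2/a_i^2\big)\Big]^{1/2}.$$

Since $\mathbf y_i$ has bounded probability density, $\mathrm{Prob}(a_i<t)\le Ct^2$. Each term in the last sum is thus at most

$$\int_0^1\min(1,CD^2/v)\,dv\le CD^2\ln(1/D).$$

Adding the six faces proves the lemma. ∎

The logarithm in Eq. (1) comes from this integral, which has the same form as the energy of a vortex line.

## 5. Imaginary-time estimates and proof of the theorem:

**Consequence of the sum rule:** Divide $[0,\beta]$ into $I=2^J$ slices of length $\tau$.

**Lemma 2:** *Let $\chi_0,\dots,\chi_I$ be symmetric indicator functions of $\mathbf R$. Let $\varphi_1,\dots,\varphi_I$ be bounded, real, symmetric Lipschitz functions, and put $\varphi_0=\varphi_{I+1}=0$. Then*

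$$\frac{\big|\mathrm{Tr}\,A\,\chi_Ie^{-\tau H}\chi_{I-1}\cdots e^{-\tau H}\chi_0\big|}{\|A\|\,Z}\le\prod_{i=0}^{I}\sup\big(\chi_ie^{\varphi_{i+1}-\varphi_i}\big)\prod_{i=1}^Ie^{\tau\sup|\nabla\varphi_i|^2/2m}. \tag{12}$$

*Proof.* Fix one function $\varphi$, and put $\omega=\sup|\nabla\varphi|^2/2m$. By Eq. (2), the vector $v(t)=e^{\varphi}e^{-tH}e^{-\varphi}v(0)$ obeys, for $t>0$,

$$\frac{d}{dt}\|v\|^2\le-2\,\mathfrak h(v,v)+2\omega\|v\|^2 .$$

Evolve $l$ initially orthonormal vectors in this way. The logarithmic derivative of their Gram determinant is the sum of $d\|v\|^2/dt$ over an orthonormal basis of their current span. By the variational principle, this sum is at most $-2\sum_{j\le l}(E_j-\omega)$, where $E_1\le E_2\le\cdots$ are the levels of $H$.

The product of the $l$ largest singular values of $e^{\varphi}e^{-\tau H}e^{-\varphi}$ is therefore at most $\prod_{j\le l}e^{-\tau(E_j-\omega)}$. Such inequalities for all $l$ imply the corresponding inequality for sums of powers [16]. In the Schatten $I$-norm this reads

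$$\|e^{\varphi}e^{-\tau H}e^{-\varphi}\|_I\le e^{\tau\omega}Z^{1/I}.$$

Now write the $i$th slice as $e^{-\varphi_i}(e^{\varphi_i}e^{-\tau H}e^{-\varphi_i})e^{\varphi_i}$, and apply Hölder's inequality for traces [16]. ∎

Every operator here acts within the physical Hilbert space. The $Z$ in Eq. (12) is thus the true fermionic partition function, and no sign problem arises.

**Sealed cells:** Set $D=B/\sqrt{mT}$, with an absolute constant $B$ to be chosen below, and let $d_j=D(3/4)^j$. Assign level 0 to the time $\beta\equiv0$. Assign level $j$ to the odd multiples of $\tau_j=\beta2^{-j}$, for $1\le j\le J$.

A *history* is a list of configurations $\mathbf R_t$ at the times $t=\tau,2\tau,\dots,\beta$. A cell $b$ is *sealed* in a history if

$$\varrho_b(\mathbf R_t)\ge d_j\quad\text{at every time $t$ of level $j$, for } j=0,\dots,J. \tag{13}$$

To a product of indicators $\prod_i\chi_i(\mathbf R_{i\tau})$ we assign the *amplitude*

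$$Z^{-1}\,\mathrm{Tr}\,A\,\chi_Ie^{-\tau H}\cdots\chi_1e^{-\tau H},$$

and we extend this linearly to finite sums of products. An indicator at time $\beta$ that commutes with $A$ may be repeated at time 0, by cyclicity of the trace.

**Exploration:** Fix an ordering of the cells, and start with $S=\emptyset$. Let $F$ always denote the union of the $9\times9\times9$ blocks centered on the cells of $X$ and $S$. Repeat the following two steps.

1. Take the first unexamined cell outside $F$ that shares a face with $F$.
2. Ask whether it is sealed. If it is not, add it to $S$.

Stop when $|S|=k$, which we call a *long* outcome. Otherwise stop when no such cell remains, which we call a *short* outcome.

Each outcome is determined by its string of answers. The list of possible outcomes is finite, and does not depend on $J$ or on the auxiliary variables. The indicators of the outcomes sum to one.

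Each block has 486 face neighbors, so at most $486(M+k)$ questions are asked. The number of long outcomes is therefore at most

$$\binom{486(M+k)}{k}\le e^M\,\Gamma^k,\qquad\Gamma=486\,e. \tag{14}$$

The cells of $S$ are at mutual distance at least 5. Every examined cell $b$ is at distance between 5 and $5k$ from $X$. Hence $\hat b$ avoids $X\cup Y$, and $\varrho_b$ commutes with $A$.

Since Eq. (5) is preserved under mixtures, we may fix $N$. We prove it in three steps.

**Step 1: Removing configurations with many defects.** Let $\Pi(\mathbf R)$ be the indicator that the set $S$ of every long outcome has fewer than $k/2$ defective cells. It commutes with $A$, so

$$|\langle A(1-\Pi)\rangle|\le\|A\|\,\langle1-\Pi\rangle.$$

Each cell of $S$ is displaced from an earlier cell of $S$, or from a cell of $X$, by 5 along one axis and by at most 4 along the others. The blocks $\hat b$ of the cells of $X$ and $S$ therefore form a connected set. This set contains the origin and has at most $125(M+k)\le250k$ cells. Except on an event of probability $p_{250k}(\nu)$, we thus have

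$$\sum_{b\in S}N_b\le250\nu k$$

for all long outcomes at once.

Fix a configuration with this property. By Lemma 1, independence, and the arithmetic–geometric mean inequality, any given $k/2$ cells of $S$ are all defective with probability at most $(500\alpha\nu)^{k/4}$. There are at most $2^k$ choices of these cells for each long outcome. Suppose that

$$500\,\alpha\nu\le(4\Gamma)^{-4}. \tag{15}$$

Then Eq. (14) shows that the average of $\langle1-\Pi\rangle$ over the auxiliary variables is at most $p_{250k}(\nu)+e^M2^{-k}$. We now fix values of these variables for which

$$\langle1-\Pi\rangle\le p_{250k}(\nu)+e^M2^{-k}. \tag{16}$$

It remains to bound $\langle A\Pi\rangle$. This is the sum of the amplitudes of all outcomes, with $\Pi$ inserted at time $\beta$.

**Step 2: Short outcomes vanish as $J\to\infty$.** In a short outcome, every boundary face of $F$ belongs to a sealed cell. All configurations in the history thus stay at distance at least $d_J$ from the walls of these faces. Writing "not sealed" as one minus "sealed" gives at most $2^k$ products of indicators, each with this property.

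Particles in $X$ have $\mathbf y_i\in F$, and particles in $Y$ do not. Neither contribute to $\Theta_f$ for $f\subset\partial F$. Hence $[Q_F,A]=q_0A$, and $Q_F$ must take different values at times 0 and $\beta$.

Split each product according to the initial value $Q$ of $Q_F$ and the first slice in which it changes. Let $\Sigma$ be the set of configurations with $Q_F=Q$ that lie at distance at least $d_J$ from the walls. The slice starts in $\Sigma$. It ends at distance at least $2d_J$ from $\Sigma$, because a straight segment along which $Q_F$ changes must meet a wall.

Apply Lemma 2 with

$$\varphi=\frac{2md_J}{\tau}\min\{2d_J,\ \mathrm{dist}(\mathbf R,\Sigma)\}$$

on that slice, and $\varphi=0$ on all the others. The amplitude is at most

$$\|A\|\,e^{-2md_J^2/\tau}=\|A\|\exp[-2B^2(9/8)^J]$$

in absolute value. There are $2^J$ slices, and the number of possible values of $Q$ is finite and independent of $J$. The short outcomes therefore contribute nothing as $J\to\infty$.

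**Step 3: Long outcomes are small.** Order the conditions (13) by level, and by time within each level. For each $b\in S$, split "not sealed" according to the first condition that fails. Every resulting term is a product of indicators.

A failure at level 0 means that $b$ is defective at time $\beta$. Because of $\Pi$, more than $k/2$ cells of $S$ must instead fail first at a level $j\ge1$.

Let $b$ be such a cell, failing at time $t$. The times $t\pm\tau_j$ have lower level, so

$$\varrho_b(\mathbf R_t)<d_j,\qquad \varrho_b(\mathbf R_{t\pm\tau_j})\ge d_{j-1}.$$

Put $\delta_j=d_{j-1}-d_j$ and $g_b=\min\{\delta_j,(d_{j-1}-\varrho_b)_+\}$. Then $g_b=\delta_j$ at time $t$, and $g_b=0$ at the times $t\pm\tau_j$.

Give this cell the weight $+(m\delta_j/\tau_j)g_b$ on the slices in $(t-\tau_j,t)$. Give it the opposite weight on $(t,t+\tau_j)$, and zero elsewhere. In Eq. (12), the jump at $t$ supplies a factor $e^{-2m\delta_j^2/\tau_j}$, while the jumps at $t\pm\tau_j$ supply 1. The gradient costs at most $e^{m\delta_j^2/\tau_j}$.

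Now use the sum of these weights over all such cells. Their gradients are orthogonal, so the factors multiply, and each cell contributes $e^{-m\delta_j^2/\tau_j}$. There are $2^{j-1}$ times of level $j$. Summing over the failure time of one cell therefore gives at most

$$\epsilon=\sum_{j\ge1}2^{j-1}\exp\Big[-\frac{B^2}{8}\Big(\frac98\Big)^{j-1}\Big]. \tag{17}$$

Choose $B$ so large that $\epsilon\le(4\Gamma)^{-2}$. There are at most $2^k$ choices for the cells that fail at level 0. All long outcomes together contribute at most

$$\|A\|\,e^M\Gamma^k\,2^k\epsilon^{k/2}\le\|A\|\,e^M2^{-k}, \tag{18}$$

uniformly in $J$.

Equations (16) and (18) give Eq. (5), provided that $D\le\frac18$ and Eq. (15) hold. By Eq. (4), $D^{-2}\ge x\,\nu\ln(1+\nu)$ with $x=C_0/B^2$. For large $x$ this implies $\alpha\nu\le C(\ln x)/x$, uniformly in $\nu\ge1$. Both requirements are met once $C_0$ is large enough. ∎

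## 6. Wire networks: how large $T_c/E_F$ can be

Free bosons are known to condense on three-dimensional periodic graphs [17]. Here we need to know how the transition depends on the period, and we must also control the density (3).

**Proposition:** *For each $\nu_0\ge1$ there are systems satisfying Eq. (2), of arbitrarily large volume, with the following properties:*

- *The mean density lies between $\nu_0/2\ell^3$ and $2\nu_0/\ell^3$.*
- *The local density obeys $\nu_\ell\le C\nu_0$.*
- *There is ODLRO at $T=c\,\nu_0/m\ell^2$.*

These systems have $T_c\ge c\,n_\ell\ell/m$ and $T_c/E_F\ge c\,k_F\ell$. We construct them first for bosons and then for paired fermions. Again $\ell=1$, and we write $\theta=mT$.

**Spectrum:** Place ideal bosons on a torus of side $P$. Confine them by reflecting walls to square wires of width $w$ that join the centers of neighboring cells. The one-particle ground state is constant and has zero energy.

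Let $\phi_z$ be the average of a wavefunction $\phi$ over the junction cube in cell $z$. Integrating $\nabla\phi$ along the wires, and using Poincaré's inequality in each junction, gives

$$\sum_{\langle zz'\rangle}|\phi_z-\phi_{z'}|^2\le Cw^{-2}\|\nabla\phi\|^2,\qquad\|\phi\|^2\le Cw^2\sum_z|\phi_z|^2+C\|\nabla\phi\|^2 .$$

For a Bloch wave of momentum $\mathbf q\in[-\pi,\pi]^3$, the first sum is at least $cq^2\sum|\phi_z|^2$. The lowest band therefore lies above $cq^2/m$. Imposing the single condition $\phi_z=0$ shows that all other bands lie above $c/m$.

We can also lower the levels by cutting the unit cell into a junction and three bars with reflecting ends. This leaves:

- four zero modes;
- three series of longitudinal modes, with energies at least $\pi^2i^2/2m$ for $i=1,2,\dots$;
- modes with energy at least $\pi^2/2mw^2$, whose total occupation vanishes as $w\to0$.

The Bose function is at most $T/E$. For small $w$, independently of $P$, the mean occupations thus satisfy

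$$n_{\rm lowest}(\mathbf q)\le C\theta/q^2,\qquad\sum_{\rm other\ bands}n(\mathbf q)\le C\theta. \tag{19}$$

**Condensation:** Summing Eq. (19), the mean number of excited particles is at most $C\theta P^3$. The same holds in each canonical ensemble. There the probability that a level $E$ holds at least $i$ particles is $e^{-i\beta E}Z_{N-i}/Z_N\le e^{-i\beta E}$. Choose $\theta=c\nu_0$ so that the excited number is at most $\nu_0P^3/4$.

Take the grand canonical state with $\langle N\rangle=\nu_0P^3$, and condition it on $\nu_0P^3/2\le N\le2\nu_0P^3$. The ground-state occupation is geometrically distributed, independently of the other levels, with mean at least $3\nu_0P^3/4$. The conditioning event therefore has probability at least $c$.

The result is a mixture of canonical states, each with condensate fraction at least one half. The second moments of the cell occupations are bounded uniformly in $P$. The order therefore survives truncation of the Bose fields, as required in Section 2.

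**Local density:** Before conditioning, the positions form a Poisson process with random intensity $|\Psi|^2$. Here $\Psi$ is the complex Gaussian field whose mode variances are the mean occupations [18].

Separate off the constant mode, and write the rest as $\sum_{j\ge0}\Psi_j$. For $j\ge1$, $\Psi_j$ contains the lowest-band modes with $2^{-j}<q\le2^{1-j}$. The field $\Psi_0$ contains all remaining excited modes. Let $\xi_{j,b}=\theta^{-1/2}\|\Psi_j\|_{L^2(b)}$.

Equation (19) gives $\mathbb E\,\xi_{j,b}^2\le C2^{-j}$, and hence

$$\mathrm{Prob}(\xi_{j,b}>t)\le Ce^{-c2^jt^2}. \tag{20}$$

It also shows that the vector $(\xi_{j,b})_b$ is a Lipschitz function of standard Gaussian variables, with constant $C2^j$.

Let $U$ be any connected set of $K$ cells containing the origin. First consider the shells with $2^j\le K^{1/4}$, and cover $U$ by grid blocks of side $R=8^j$. A walk around a spanning tree of $U$ shows that at most $CK/R$ blocks are needed. Their union $V$ has at most $CKR^2$ cells, and there are at most $e^{CK/R}$ possible unions. Now

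$$\Big(\sum_{b\in U}\xi_{j,b}^2\Big)^{1/2}\le2^{-j/4}\sqrt K+\Phi_V,\qquad\Phi_V^2=\sum_{b\in V}\big(\xi_{j,b}-2^{-j/4}\big)_+^2 .$$

Equation (20) gives $\mathbb E\,\Phi_V\le C2^{-j/4}\sqrt K$. Gaussian concentration [19] bounds the probability that $\Phi_V$ exceeds its mean by $t$ by $e^{-ct^2/4^j}$. Take $t$ to be a large multiple of $2^{-j/2}\sqrt K$, and sum over $V$. With probability at least $1-e^{-K/R}$, all the $\Phi_V$ are then at most $C2^{-j/4}\sqrt K$. Note that $K/R\ge K^{1/4}$.

The remaining shells together have mean square at most $C\theta K^{-1/4}$ per cell. With probability tending to one, their squared norm is at most $\theta$ in each of the $(2K+1)^3$ cells around the origin.

Finally, the conditioning on $N$ limits the constant mode to $4\nu_0$ per cell, except with a probability that vanishes as $P\to\infty$.

Adding the norms of these pieces, we have $\int_U|\Psi|^2\le C\nu_0K$ for all $U$ at once. The probability of this tends to one as first $P$ and then $K$ become infinite. Given such an intensity, the Poisson counts obey $\mathbb E\,e^{N_U}\le e^{C\nu_0K}$, and the union bound of Section 3 applies. Conditioning on $N$ raises the failure probabilities by at most a constant factor. Hence $\nu_\ell\le C\nu_0$, which proves the proposition. ∎

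**Paired fermions:** Take equal numbers of $\uparrow$ and $\downarrow$ fermions. Allow only configurations that split into $\uparrow\downarrow$ pairs of size less than $r_0$, whose centers lie in the network and are more than $4r_0$ apart. Use reflecting conditions at the network walls, and hard conditions for the other constraints.

The splitting into pairs is unique, and the kinetic energy separates into center-of-mass and relative parts. The system is therefore exactly a gas of hard-sphere bosons of mass $2m$, with an internal gap of order $1/mr_0^2$.

Let $r_0\to0$ at fixed $N$ and $P$. The internal excitations freeze out. The remaining levels decrease to those of the ideal gas, because the sets where two centers coincide have codimension three and hence zero capacity. By dominated convergence, the Gibbs state of the centers tends to the ideal one in trace norm.

Choosing $r_0$ small enough for each $P$ thus gives fermions with pair ODLRO and the same bounds, up to constants. Their interaction depends on the volume, which the theorem permits.

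| System | Upper bound on $T_c/E_F$ | Example |
|---|---|---|
| 2D, parabolic band [4] | $1/8$ | |
| 3D, $n_\ell\sim n$ at $\ell\sim k_F^{-1}$ | $C$ | $c$ (network with $\nu_0=1$) |
| 3D, $n_\ell\sim n$ at $\ell\gg k_F^{-1}$ | $C\,k_F\ell\ln(k_F\ell)$ | $c\,k_F\ell$ (network) |

**Table I:** Interaction-independent bounds. The two 3D rows are the results of this paper.

## 7. Related problems and open questions:

**The unitary gas:** Equation (5) is uniform in the interaction. It therefore passes to any zero-range limit in which $\langle A\rangle$ and $p_K$ converge. We expect $\nu_\ell$ to be of order one at $\ell=n^{-1/3}$ throughout the crossover, but we have not proved this from the Hamiltonian. Section 6 shows that a bound valid for all interactions must use some information of this kind.

**The constant:** The value of $C_0$ produced by our proof is far too large for comparison with experiment. The theorem determines how the largest possible $T_c$ scales. It does not say whether a uniform fluid can appreciably exceed $0.2E_F$.

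**The logarithm:** The upper bound and the example differ by a factor $\ln(k_F\ell)$. We suspect that this factor can be removed by treating vortex loops smaller than $\ell$ scale by scale.

**Fixed fermionic interactions:** Our bosonic example has a volume-independent Hamiltonian, while the fermionic one does not. Both use a prescribed network. We do not know whether a fixed, translation-invariant interaction can make fermions build such a network themselves.

## 8. Concluding thoughts:

In two dimensions the phase stiffness is an energy, and the mean density alone limits $T_c$. In three dimensions a length is needed to turn the stiffness into a temperature. We have shown that, up to a logarithm, this length may be taken to be any scale on which the equal-time density is uniform. No knowledge of the pair size or the pairing mechanism is required.

Stronger attraction therefore cannot raise $T_c/E_F$ without limit as long as the fluid stays uniform on the scale of the interparticle spacing. An arbitrarily large ratio requires the particles to gather into structures much denser than the average, and the wire network shows that such structures can achieve it.

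## References Cited

1. M. Randeria and E. Taylor, Annu. Rev. Condens. Matter Phys. **5**, 209 (2014); arXiv:1306.5785.
2. Y. J. Uemura et al., Phys. Rev. Lett. **66**, 2665 (1991).
3. V. J. Emery and S. A. Kivelson, Nature **374**, 434 (1995).
4. T. Hazra, N. Verma and M. Randeria, Phys. Rev. X **9**, 031049 (2019); arXiv:1811.12428.
5. J. S. Hofmann, D. Chowdhury, S. A. Kivelson and E. Berg, *Heuristic bounds on superconductivity and how to exceed them*, arXiv:2105.09322.
6. J. Ginibre, J. Math. Phys. **6**, 238 and 252 (1965).
7. M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, arXiv:cond-mat/0412034.
8. R. Seiringer and D. Ueltschi, Phys. Rev. B **80**, 014502 (2009).
9. P. T. Nam, T. T. Nguyen, I. Stuhl and Y. Suhov, arXiv:2611.21916.
10. O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
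11. E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989).
12. R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics* (Springer, 1988), Ch. V.
13. H. Federer and W. H. Fleming, Ann. Math. **72**, 458 (1960).
14. C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).
15. J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten, Ann. Appl. Probab. **3**, 1151 (1993).
16. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chs. 1 and 2.
17. T. Matsui, *BEC of free bosons on networks*, arXiv:math-ph/0509003.
18. O. Macchi, Adv. Appl. Probab. **7**, 83 (1975).
19. M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).
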